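\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\CZ}{\operatorname{CZ}}

\begin{document}
\title{Short proofs of invariance and rigidity for codimension 2 contact submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\^ot\'e and Fauteux-Chapleau deformed contact homology along a codimension $2$ contact submanifold, and used the result to distinguish formally isotopic contact embeddings into overtwisted manifolds. We shorten the construction of their invariants. We then prove their non-isotopy theorem, and their obstruction to relative symplectic cobordisms, without the invariants: both follow from one explicit Liouville form and the tightness of fillable contact manifolds.
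\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}\label{sub:overview}
Our goal is to give short proofs of the two main results of C\^ot\'e and Fauteux-Chapleau \cite{CFC}. One is the existence of their deformation of contact homology (Theorem~\ref{thm:invariant}). The other is the non-isotopy theorem which they deduce from it (Theorem~\ref{thm:rigidity}). Our two proofs are independent. The second, in Section~\ref{sec:applications}, takes about a page and uses no contact homology.

We first recall the invariants. Let $V\subset(Y,\xi)$ be a codimension $2$ contact submanifold with trivial normal bundle. Fix a triple $\fr=(\alpha,\tau,r)$, where $\alpha$ is a non-degenerate contact form on $V$, $\tau$ is a framing of $V$, and $r>0$ satisfies $rP_\gamma\notin\Z$ for the period $P_\gamma$ of every Reeb orbit $\gamma$ of $\alpha$. A non-degenerate contact form $\lambda$ for $\xi$ is \emph{adapted} to $\fr$ if it restricts to $\alpha$, its Reeb field is tangent to $V$, and every orbit $\gamma\subset V$ has normal Conley--Zehnder index
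\begin{equation}\label{eq:cz}
\CZ_N^\tau(\gamma)=2m(\gamma)+1,\qquad m(\gamma):=\lfloor rP_\gamma\rfloor .
\end{equation}
Put $m(\gamma)=0$ for orbits outside $V$.

An \emph{auxiliary datum} $(\lambda,J,\theta)$ consists of an adapted form, a $d\lambda$-compatible complex structure on $\xi$ preserving $\xi\cap TV$, and a perturbation datum in the sense of Pardon \cite{Pa}. Let $C$ be the free supercommutative $\Z/2$-graded $\Q[U]$-algebra on the good Reeb orbits. Define $d$ as in contact homology, but multiply the contribution of a homotopy class $\beta$ from $\gamma^+$ to $\gamma_1^-,\dots,\gamma_l^-$ by $U^{w(\beta)}$, where
\begin{equation}\label{eq:weight}
w(\beta)=\beta\cdot H+m(\gamma^+)-\sum_i m(\gamma_i^-),\qquad H=\R\times V.
\end{equation}
Here $\beta\cdot H$ is the ordinary intersection number, computed after the ends of $\beta$ lying in $V$ have been pushed off in a direction which is constant in $\tau$. Let $\widetilde C\subset C/UC$ be the subalgebra generated by the good orbits outside $V$.

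\begin{theorem}[{cf.\ \cite[Sec.~8.1]{CFC}}]\label{thm:invariant}
Auxiliary data exist for every $\fr$, and the following hold.
\begin{enumerate}
\item The operator $d$ is a differential on $C$, and modulo $U$ it preserves $\widetilde C$.
\item The algebras $CH_\bullet(Y,\xi,V;\fr):=H_\bullet(C)$ and $\widetilde{CH}_\bullet(Y,\xi,V;\fr):=H_\bullet(\widetilde C)$ are independent of the auxiliary datum up to canonical isomorphism, and are natural under contactomorphisms. Setting $U=1$ gives a natural map $CH_\bullet(Y,\xi,V;\fr)\to CH_\bullet(Y,\xi)$.
\item Let $(\hat X,\hat\lambda,H)$ be a relative cobordism from $(Y^+,V^+;\fr^+)$ to $(Y^-,V^-;\fr^-)$. Suppose that $\tau^\pm$ extend to a framing of $H$, and that the energy of $H$ satisfies $r^+\ge e^{\E(H)}r^-$. Then there are induced unital algebra maps on $CH_\bullet$ and $\widetilde{CH}_\bullet$, invariant under deformation through such cobordisms. The gluing of two such cobordisms is again one, and it induces the composite map.
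\end{enumerate}
\end{theorem}

Relative cobordisms and their energy are recalled in Section~\ref{sub:cobordisms}.

\subsection{Energy and positivity of intersection}
As in \cite{CFC}, we twist Pardon's curve counts and control the curves inside $H$ by Stokes' theorem. Three changes make the argument shorter.

First, the exponent written in the form \eqref{eq:weight} telescopes under gluing, so no intersection theory for buildings is needed. Second, we treat the reduced complex as a subcomplex of $C/UC$, so one argument serves for both invariants. Third, we construct maps below a period bound and pass to the limit. This leaves an $\e$ of room in every energy inequality, and symplectizations cease to be a special case. The composition law is obtained by shrinking the neck of $H$ with its own Liouville flow. In \cite{CFC} it requires a second notion of energy and an additional hypothesis.

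We also derive the one inequality that we need about intersections at infinity from published linear analysis. In \cite{CFC} it is quoted from Moreno and Siefring \cite{MS}, who defer the underlying asymptotic theorem to work in preparation.

\subsection{Applications to contact embeddings and cobordisms}

\begin{construction}[{\cite[Construction~12.6]{CFC}}]\label{con:main}
Start with the following data:
\begin{itemize}
\item an overtwisted contact manifold $(Y_0,\xi_0)$, and the inclusion $i_0:B\to Y_0$ of the binding of a supporting open book;
\item a contact embedding $j_0:B\to Y_0$ which is formally isotopic to $i_0$ and misses an overtwisted disk $D_{\mathrm{ot}}$ (the $h$-principle of \cite{BEM} supplies examples);
\item an open set $\mathcal U\subset Y_0$ whose closure misses $i_0(B)$, $j_0(B)$, $D_{\mathrm{ot}}$ and some formal isotopy from $i_0$ to $j_0$.
\end{itemize}
Attach Weinstein handles of any indices inside $\mathcal U$, and call the new contact manifold $(Y,\xi)$. Then $i_0,j_0$ become formally isotopic contact embeddings $i,j:B\to Y$.
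\end{construction}

\begin{theorem}[{cf.\ \cite[Thms.~1.7, 1.9 and 12.7]{CFC}}]\label{thm:rigidity}
Let $i,j$ be as in Construction~\ref{con:main}.
\begin{enumerate}
\item No contactomorphism of $Y$ takes $i(B)$ to $j(B)$. Hence these submanifolds are not isotopic through contact submanifolds, and $i$ is not isotopic through contact embeddings to $j$ or to any reparametrization of $j$.
\item There is no relative cobordism $(\hat X,\hat\lambda,H)$ from $(Y,j(B))$ to $(Y,i(B))$ with $H^2(H,H_-;\Z)=0$, where $H_-$ is the negative end of $H$.
\end{enumerate}
\end{theorem}

The original proof combines Theorem~\ref{thm:invariant} with a non-vanishing theorem for bindings and a vanishing theorem for overtwisted complements. We replace all three by the following statement, whose proof is a computation with differential forms.

\begin{theorem}\label{thm:filling}
Let $(\hat X,\hat\lambda,H)$ be a relative cobordism from $(Y^+,V^+)$ to $(Y^-,V^-)$. Suppose that $V^-$ is the binding of a supporting open book and that its page framing extends over $H$. Then every compact subset of $Y^+-V^+$ has a neighborhood which admits a codimension $0$ contact embedding into the boundary of a Liouville domain.
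\end{theorem}

\subsection{Context and related work}
The first formally isotopic but non-isotopic contact embeddings in high dimensions are due to Casals and Etnyre \cite{CE}. In dimension $3$, weighting Reeb orbits by linking and rotation numbers goes back to Momin \cite{Mo} and Hutchings \cite{Hu}. The winding argument in Lemma~\ref{lem:outside} is the one underlying Siefring's intersection theory \cite{Si2,MS}.

When no handles are attached, Theorem~\ref{thm:rigidity}(1) follows from the tightness of the complement of a binding, as \cite{CFC} points out. That fact is due to Etnyre and Vela-Vick \cite{EV} in dimension $3$. Klukas \cite[Thm.~2, Cor.~3]{Kl} proved it in general, following Wendl \cite[Rmk.~4.1]{We}, by filling the binding sum of two open books with inverse monodromies. This is the closest precedent for Theorem~\ref{thm:filling}, and the idea of embedding the complement into a fillable manifold is theirs. One could also deduce Theorem~\ref{thm:rigidity}(1) by attaching handles to Klukas's filling, although we have not seen this recorded. Avdek \cite[Thm.~1.7]{Av} uses fiber sum cobordisms to show that bindings are not stabilized.

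Our Liouville domain is instead a subset of the given cobordism. We alter the form on it by Thurston's device \cite{Th} of adding a large form pulled back from the base of a fibration. This requires no monodromy, fiber sum or normal form, and it works for nontrivial $H$.

The further topics of \cite{CFC}, such as gradings, linearizations, Legendrian invariants and the conditional results on the standard sphere, are not treated here.

\subsection{Notation and conventions}
Contact manifolds $Y$ are closed and co-oriented, of dimension $2n-1\ge3$, and contact submanifolds are closed. Cobordisms go from the convex end to the concave end. A \emph{framing} is a trivialization of the normal bundle respecting its symplectic orientation. We write $D$ for a small disk with coordinate $z=x+iy=\rho e^{i\varphi}$. Inequalities between top-degree forms refer to the contact or symplectic orientation. Conditions on an empty end are vacuous.

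\section{Geometric preliminaries}

\subsection{Relative cobordisms}\label{sub:cobordisms}
A \emph{relative cobordism} $(\hat X,\hat\lambda,H)$ from $(Y^+,V^+)$ to $(Y^-,V^-)$ is a completed exact symplectic cobordism with a properly embedded codimension $2$ symplectic submanifold $H$ which equals $\R\times V^\pm$ near the ends. Deformations are fixed outside a compact set.

Given $\fr^\pm=(\alpha^\pm,\tau^\pm,r^\pm)$, the ends of $H$ have coordinates $(a,v)$ in which $\hat\lambda|_H=e^a\alpha^\pm$. The Liouville flow of $\hat\lambda|_H$ is complete and extends these coordinates to embeddings $\R\times V^\pm\to H$, whose images may overlap. We use them to view subsets of $\R\times V^\pm$ as subsets of $H$. The \emph{energy} of \cite{CFC} is
\[
\E(H)=\inf\{c^+-c^- \mid (c^+,\infty)\times V^+\text{ and }(-\infty,c^-)\times V^-\text{ are disjoint in }H\}.
\]
The Liouville flow shifts $c^+$ and $c^-$ simultaneously. So $r^+\ge e^{\E(H)}r^-$ holds exactly when
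\begin{equation}\label{eq:ends}
E^+_\e:=[\log r^++\e,\infty)\times V^+\quad\text{and}\quad E^-:=(-\infty,\log r^-]\times V^-
\end{equation}
are disjoint for every $\e>0$. We call the cobordism \emph{allowed} if this holds and $\tau^\pm$ extend to a framing of $H$.

The gluing $\hat X^{01}\#_t\hat X^{12}$ of two exact cobordisms identifies $(a,p)$ in the negative end of $\hat X^{01}$ with $(a+t,p)$ in the positive end of $\hat X^{12}$. Its Liouville form is $e^t\hat\lambda^{01}$ on the first piece and $\hat\lambda^{12}$ on the second, so the coordinate on its positive end is increased by $t$. For relative cobordisms and large $t$, the hypersurfaces join to form a copy of $H^{01}\#_tH^{12}$.

\subsection{Adapted contact forms}\label{sub:adapted}
We repeat the existence argument of \cite[Sec.~3.2]{CFC}. By the contact neighborhood theorem \cite[Thm.~2.5.15]{Ge}, there is a neighborhood $V\times D$ inducing $\tau$ on which $\xi$ is the kernel of
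\[
\lambda=\frac{\alpha+\frac12\rho^2d\varphi}{1+\pi r\rho^2}.
\]
The Reeb field is $R_\alpha+2\pi r\partial_\varphi$. Since $rP_\gamma\notin\Z$, all closed orbits in this invariant neighborhood lie in $V$, are non-degenerate and satisfy \eqref{eq:cz}. Extend $\lambda$ over $Y$. A generic rescaling outside a smaller such neighborhood makes the remaining orbits non-degenerate \cite[Thm.~13]{ABW}.

\subsection{Open books and fillability}\label{sub:books}
An open book on $Y$ consists of a binding $B$ and a fibration $\varphi:Y-B\to S^1$ which is the angular coordinate on a neighborhood $B\times D$. It \emph{supports} $\xi$ if there is a contact form $\eta$ for $\xi$, called a \emph{Giroux form}, such that $d\eta$ is symplectic on the pages and $\eta|_B$ is a contact form inducing the boundary orientation. After reversing $\varphi$ on some components of $Y$, we have
\begin{equation}\label{eq:giroux}
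d\varphi\wedge(d\eta)^{n-1}>0\quad\text{on }Y-B .
\end{equation}
The outward normal of a page is $-\partial_\rho$. So near $B$ the pages are oriented by $-d\rho\wedge\eta\wedge(d\eta)^{n-2}$, and $Y$ is oriented by $d\rho\wedge d\varphi\wedge\eta\wedge(d\eta)^{n-2}$. Thus $B\times D$ defines a framing, the \emph{page framing}.

The following classical theorem is the only rigidity result used for Theorem~\ref{thm:rigidity}. It is due to Gromov \cite{Gr} and Eliashberg \cite{El} in dimension $3$. For the general case see \cite[Thm.~1]{Ni} and \cite[Sec.~1]{BEM}.

\begin{theorem}\label{thm:tight}
The boundary of a Liouville domain contains no overtwisted disk.
\end{theorem}

\subsection{Virtual moduli counts}\label{sub:pardon}
A \emph{curve} will mean a connected finite energy holomorphic curve of genus $0$ with one positive puncture. A \emph{building} is a tree of curves with matching asymptotics, as in \cite{Pa}. We write $\hat J$ for the cylindrical almost-complex structure induced by $J$, and also for almost-complex structures on cobordisms. Pardon considers four setups, always with non-degenerate contact forms:
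\begin{itemize}
\item[(I)] a symplectization with cylindrical $\hat J$;
\item[(II)] an exact cobordism with a tame $\hat J$ which is cylindrical at infinity;
\item[(III)] a path of data of type II, fixed at infinity;
\item[(IV)] a family of data of type II over a half-line, which for large $t$ is the $t$-gluing of two such data.
\end{itemize}

\begin{theorem}[{\cite[Thm.~1.1 and Secs.~1.2--1.5]{Pa}}]\label{thm:pardon}
Each setup admits perturbation data extending any compatible choices at its ends and endpoints. These assign a rational count to the compactified moduli space in each homotopy class (each finite collection of classes, in III and IV). The counts are natural under isomorphisms. They vanish for empty spaces, and agree with the ordinary counts for regular spaces of dimension $0$. For each class, the sum of the products of counts over its codimension $1$ degenerations, with the usual signs and combinatorial factors, is zero.
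\end{theorem}

Summing these \emph{master equations} over all classes gives, respectively, a differential $d$, a map of differential algebras $\Phi$, a chain homotopy between the maps at the two endpoints, and a chain homotopy between the initial map and $\Phi^{12}\Phi^{01}$. By compactness \cite{BEHWZ}, only finitely many types of buildings have a given positive orbit.

\section{Intersection numbers of punctured curves}\label{sec:intersections}

Throughout this section, $(\hat X,\hat\lambda,H)$ is a relative cobordism with auxiliary data at its ends, and $\tau^\pm$ extend over $H$. We fix a compatible $\hat J$ which equals $\hat J^\pm$ at infinity and preserves $TH$. Symplectizations are a special case.

\subsection{Weights}
Define the \emph{weight} $w(\beta)$ by \eqref{eq:weight}, using the given $H$ and the data $\fr^\pm$ at the two ends. It is unchanged by compactly supported isotopies of $H$. By \eqref{eq:cz}, Siefring's intersection number is $\beta*H=w(\beta)-k(\beta)$, where $k(\beta)$ is the number of negative orbits in $V^-$. So $w$ is the exponent used in \cite{CFC}. Once Theorem~\ref{thm:invariant}(1) is known, the differential of $\widetilde C$ counts the classes with no end in $V$ and $\beta\cdot H=0$, so $\widetilde C$ is the reduced complex of \cite{CFC}.

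\begin{definition}
A class $\beta$ is \emph{effective} if $w(\beta)\ge0$, with strict inequality whenever $\gamma^+$ lies outside $V^+$ and $k(\beta)>0$.
\end{definition}

\begin{lemma}\label{lem:glue}
The weight is additive under gluing, and a class glued from effective classes is effective.
\end{lemma}
\begin{proof}
An intermediate orbit is pushed off in the same way from above and below, so $\beta\cdot H$ is additive. Its term $m(\gamma)$ occurs once with each sign. This proves additivity. Suppose that the top orbit of a tree lies outside the submanifold and some bottom orbit lies in it. On the path between them, some vertex has its positive orbit outside and a negative orbit inside. That vertex has positive weight.
\end{proof}

\subsection{Positivity of intersection}

\begin{lemma}\label{lem:outside}
A curve $u$ not contained in $H$ satisfies $w(u)\ge k(u)$. In particular, it is effective.
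\end{lemma}
\begin{proof}
The intersections of $u$ with $H$ are isolated and positive (see e.g.\ \cite[Lem.~3.4]{IP}). Consider a puncture asymptotic to an orbit $\gamma$ in $V=V^\pm$. Let $\xi^\perp$ be the symplectic complement of $\xi\cap TV$ in $\xi|_V$, which is $J$-invariant. Choose a neighborhood $V\times D$ in which $(\partial_x,\partial_y)$ is, along $V$, a unitary frame of $\xi^\perp$ representing $\tau$.

The form $dz\circ\hat J-i\,dz$ vanishes at all points of $\R\times V$. It therefore equals $x\sigma_1+y\sigma_2$ for some smooth $\R$-invariant complex $1$-forms $\sigma_1,\sigma_2$. Apply $dz$ to the equation $\partial_su+\hat J\partial_tu=0$, in cylindrical coordinates at the puncture. For $\zeta=z\circ u$ we get the real-linear equation
\[
\partial_s\zeta+i\partial_t\zeta+S(s,t)\zeta=0,\qquad S(s,t)(x+iy)=x\sigma_1(\partial_tu)+y\sigma_2(\partial_tu).
\]
As $\gamma$ is non-degenerate, $u$ converges to the trivial cylinder exponentially with all derivatives \cite{HWZ1,MD}. Hence $\zeta\to0$ and $S(s,t)\to S_\infty(t)$ in the same sense. The limiting equation is the normal part of the linearized Cauchy--Riemann equation at the trivial cylinder. So $\mathbf A=-i\partial_t-S_\infty$ is the normal asymptotic operator of $\gamma$.

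By \cite[Thm.~A.1]{Si1}, a nonzero solution of such an equation has the form $\zeta=e^{\kappa s}(h(t)+o(1))$. Here $h$ is an eigenfunction of $\mathbf A$, whose eigenvalue $\kappa$ is negative at a positive puncture and positive at a negative one. Eigenfunctions have no zeros. By \cite[Sec.~3]{HWZ2}, their winding number is at most $\lfloor\CZ_N^\tau/2\rfloor$ if $\kappa<0$, and at least $\lceil\CZ_N^\tau/2\rceil$ if $\kappa>0$.

Thus $u$ meets $H$ in finitely many points, of total multiplicity $N\ge0$. By \eqref{eq:cz}, the winding numbers of $\zeta$ at the punctures in $V^\pm$ satisfy $q^+\le m(\gamma^+)$ and $q_i^-\ge m(\gamma_i^-)+1$. Put $q=0$ at the other punctures. Unwinding $\zeta$ to a constant on each end gives $[u]\cdot H=N-q^++\sum_iq_i^-$. Therefore
\[
w(u)=N+\bigl(m(\gamma^+)-q^+\bigr)+\sum_i\bigl(q_i^--m(\gamma_i^-)\bigr)\ge k(u).\qedhere
\]
\end{proof}

For $L>0$, say that $\e\ge0$ is \emph{$L$-small} if $\lfloor e^\e r^+P\rfloor=\lfloor r^+P\rfloor$ for every period $P<L$ of an orbit in $V^+$. There are finitely many such periods, so all sufficiently small $\e$ are $L$-small.

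\begin{lemma}\label{lem:inside}
Let $u$ be a curve in $H$, with positive period $P^+<L$ and negative periods $P_i^-$. If
\begin{equation}\label{eq:action}
r^-\sum_iP_i^-\le e^\e r^+P^+
\end{equation}
for some $L$-small $\e$, then $u$ is effective.
\end{lemma}
\begin{proof}
The framing of $H$ pushes $u$ off $H$, so $[u]\cdot H=0$. Moreover
\[
\sum_i\lfloor r^-P_i^-\rfloor\le\Bigl\lfloor r^-\sum_iP_i^-\Bigr\rfloor\le\lfloor e^\e r^+P^+\rfloor=\lfloor r^+P^+\rfloor .
\]
So $w(u)\ge0$, which suffices because $\gamma^+\subset V^+$.
\end{proof}

\section{Construction of the invariants}

\subsection{Admissible almost-complex structures}\label{sub:admissible}

\begin{definition}
Consider an allowed cobordism with auxiliary data at its ends, and let $\e>0$. An almost-complex structure $\hat J$ as in Section~\ref{sec:intersections} is \emph{$\e$-admissible} if $\hat J|_H$ equals the cylindrical structure $\hat J^+|_{\R\times V^+}$ near $E^+_\e$, and equals $\hat J^-|_{\R\times V^-}$ near $E^-$.
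\end{definition}

The sets \eqref{eq:ends} are closed and disjoint. We can therefore build such a structure first on $TH$, then on its symplectic complement, and then away from $H$. Each step extends a section of a bundle with contractible fibers. The same procedure works in families, relative to their endpoints. Note that an $\e$-admissible structure is $\e'$-admissible for every $\e'\ge\e$.

\begin{lemma}\label{lem:effective}
Every building in a symplectization with cylindrical $\hat J$ is effective. In an allowed cobordism, if $\e$ is $L$-small and $\hat J$ is $\e$-admissible, then every building with top period less than $L$ is effective.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:glue} and~\ref{lem:outside}, only curves inside the hypersurface need attention. In a symplectization, $u^*d\lambda\ge0$ gives $\sum_iP_i^-\le P^+$ for every curve. So Lemma~\ref{lem:inside} applies with $\e=0$. This also shows that, in a building with top period less than $L$, all curves in the cobordism level have $P^+<L$.

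Let $u\subset H$ be such a curve. For a level $\{c\}\times V^\pm$ transverse to $u$, let $\ell^\pm(c)$ be the integral of $u^*\alpha^\pm$ over its preimage, oriented as the boundary of the part below. We have $u^*d\alpha^\pm\ge0$ wherever $\hat J|_H$ is cylindrical, and $u^*d\hat\lambda\ge0$ everywhere. For transverse levels $c^-\le\log r^-$ and $c^+\ge\log r^++\e$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
e^{c^-}\sum_iP_i^-\le e^{c^-}\ell^-(c^-)\le e^{c^+}\ell^+(c^+)\le e^{c^+}P^+ .
\end{equation}
By Sard's theorem we may let $c^\pm$ tend to their extreme values. This yields \eqref{eq:action}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:invariant}}
Auxiliary data exist by Section~\ref{sub:adapted} and Theorem~\ref{thm:pardon}.

In each of the four setups, multiply the count in class $\beta$ by $U^{w(\beta)}$, adding weights over a collection of classes. By additivity, this multiplies each master equation by a single power of $U$. So the four conclusions stated after Theorem~\ref{thm:pardon} hold over $\Q[U,U^{-1}]$.

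Let $C^L\subset C$ and $\widetilde C^L\subset\widetilde C$ be the subalgebras generated by the orbits of period less than $L$. Suppose that, in a given setup, all buildings with top period less than $L$ are effective. Empty moduli spaces contribute nothing, so the associated operator sends $C^L$ into the target complex $C$. Modulo $U$, it sends $\widetilde C^L$ into $\widetilde C$. The identities over $\Q[U,U^{-1}]$ then restrict to both complexes. Hence we need only check effectiveness, and each step below applies to $C$ and $\widetilde C$ alike.

\medskip\noindent\textbf{Setup I.}
Lemma~\ref{lem:effective} proves (1). The differential preserves $C^L$, and $H_\bullet(C)=\varinjlim_LH_\bullet(C^L)$.

\medskip\noindent\textbf{Setups II and III.}
Consider an allowed cobordism, and write $C_\pm$ for the complexes at its ends. Given $L$, choose an $L$-small $\e>0$, an $\e$-admissible $\hat J$ and a perturbation datum. Lemma~\ref{lem:effective} gives a unital algebra map $H_\bullet(C_+^L)\to H_\bullet(C_-)$.

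Two choices of $\hat J$ are both admissible for the larger of the two values of $\e$, so they are joined by a path of $\e$-admissible structures. Lemma~\ref{lem:effective} applies at each point of the path, and Setup III shows that the map is independent of all choices. The same argument applies along a deformation through allowed cobordisms. A choice which works for $L$ also works for smaller bounds. So the maps are compatible as $L$ grows, and they define $\Phi:H_\bullet(C_+)\to H_\bullet(C_-)$.

\medskip\noindent\textbf{Setup IV.}
Consider allowed cobordisms $\hat X^{01}$ and $\hat X^{12}$, with ends labeled by $\fr^0,\fr^1,\fr^2$. Given $L$, choose $\e>0$ so that $2\e$ is $L$-small for $\fr^0$, and choose an $\e$-admissible $\hat J^{01}$. By compactness, some $L'$ exceeds the periods of all orbits in $Y^1$ which occur in $\hat J^{01}$-buildings with top period less than $L$. Choose $\e'\in(0,\e]$ which is $L'$-small for $\fr^1$, and an $\e'$-admissible $\hat J^{12}$.

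For every $t\ge\e'$, the abstract gluing $H_t=H^{01}\#_tH^{12}$ decomposes as
\[
H_t=(H^{01}-E^-)\ \cup\ \bigl([\log r^1+\e',\,\log r^1+t]\times V^1\bigr)\ \cup\ (H^{12}-E^+_{\e'}).
\]
Let $j_t$ be the almost-complex structure on $H_t$ which equals $\hat J^{01}$ on the first piece, is cylindrical on the middle piece (the neck), and equals $\hat J^{12}$ on the last. It is smooth by admissibility. Given a $j_t$-curve, apply the estimates \eqref{eq:stokes} below and above the neck, and use $u^*d\alpha^1\ge0$ on the neck. We obtain
\begin{equation}\label{eq:neck}
r^2\sum_iP_i^-\le e^{\e+\e'}r^0P^+ .
\end{equation}

The time $t-t'$ Liouville flow of $H^{01}$ and the identity of $H^{12}$ together identify $H_t$ with $H_{t'}$, preserving the Liouville forms and the coordinates on the ends. At $t=\e'$ the neck has length zero. The set $E^+_\e$ of $H^{01}$ is then the set $E^+_{\e+\e'}$ of $H_{\e'}$. It is disjoint from the set $E^-$ of $H^{12}$, and $j_{\e'}$ is cylindrical near both. Since $\e$ and $\e'$ may be arbitrarily small, the glued cobordism is allowed.

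Fix a large $T$ and define a family of type IV as follows. For $t\ge T$, use the ambient $t$-gluing with the glued almost-complex structure, which restricts to $j_t$. For $\e'\le t\le T$, keep the cobordism $\hat X^{01}\#_T\hat X^{12}$ fixed and transport $j_t$ to $H_T$. Extend this path to the ambient space as in Section~\ref{sub:admissible}, ending at the glued structure. Reparametrize near $T$ to make the family smooth. Its initial structure is $(\e+\e')$-admissible, and so computes the map $\Phi^{02}$ of the glued cobordism on $H_\bullet(C^L)$.

All buildings in this family with top period less than $L$ are effective. For finite $t$, this follows from \eqref{eq:neck} and Lemmas~\ref{lem:glue}--\ref{lem:inside}, because $\e+\e'$ is $L$-small. For $t=\infty$, it follows from Lemmas~\ref{lem:glue} and~\ref{lem:effective} and the choice of $L'$. Hence $\Phi^{02}=\Phi^{12}\Phi^{01}$ on $H_\bullet(C^L)$ for every $L$, and therefore on $H_\bullet(C)$.

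\medskip\noindent\textbf{Invariance.}
Let $\mathcal D,\mathcal D'$ be auxiliary data for the same $\fr$. The symplectization of $(Y,V)$, with its ends marked by the two contact forms, is allowed: both forms restrict to $\alpha$, so the sets \eqref{eq:ends} are disjoint. We get maps $\Phi_{\mathcal D'\mathcal D}$ on homology satisfying $\Phi_{\mathcal D''\mathcal D'}\Phi_{\mathcal D'\mathcal D}=\Phi_{\mathcal D''\mathcal D}$.

To compute $\Phi_{\mathcal D\mathcal D}$, use the cylindrical $\hat J$, which is $\e$-admissible for all $\e$. We argue as in \cite[Lem.~1.2]{Pa}. A building from $\gamma$ with a negative orbit of period at least $P_\gamma$ must be the trivial cylinder, which is regular and has weight $0$. So the chain map sends $\gamma$ to a nonzero rational multiple of $\gamma$ plus a polynomial in shorter orbits, and is an automorphism. Thus $\Phi_{\mathcal D\mathcal D}$ is invertible and idempotent, hence the identity. It follows that the $\Phi_{\mathcal D'\mathcal D}$ form a transitive system of isomorphisms. Naturality under contactomorphisms comes from Theorem~\ref{thm:pardon}. At $U=1$ our chain maps are restrictions of Pardon's. This proves (2).

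Finally, gluing a symplectization to a cobordism at most moves $H$ by the Liouville flow of $\hat X$. This is a deformation which preserves $\E(H)$. So the cobordism maps commute with the isomorphisms $\Phi_{\mathcal D'\mathcal D}$, and (3) follows. \qed

\section{Applications to contact topology}\label{sec:applications}

This section uses only the definition of a relative cobordism and Section~\ref{sub:books}.

\subsection{A Liouville domain in the complement of the hypersurface}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Truncate $\hat X$ far out on its ends to get a compact cobordism $(X,\lambda)$, and keep the name $H$ for $H\cap X$. We can do this so that $Y^-$ has a collar $[0,1]\times Y^-$ on which $\lambda=e^a\eta$ for a Giroux form $\eta$, and $H=[0,1]\times V^-$.

The extension of the page framing gives a smooth tubular neighborhood $H\times D\subset X$. We take it to meet $Y^+$ in $V^+\times D$, and to meet the collar in $[0,1]\times V^-\times D$, where $V^-\times D$ is the neighborhood given by the open book. The angle on $D$ and the open book fibration then define a single circle-valued function $\varphi$ on the union of the collar and the tube, away from $H$. Put
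\[
\omega=d\lambda,\qquad \Omega=d\varphi\wedge\omega^{n-1},\qquad \nu=d\rho\wedge d\varphi\wedge\lambda\wedge\omega^{n-2}.
\]
There are a small $\delta>0$ and a constant $A>0$ such that
\begin{align}
da\wedge\Omega&>0 &&\text{on the collar, away from }H,\label{eq:a}\\
d\rho\wedge\Omega&>0 &&\text{for }0<\rho\le\delta,\label{eq:b}\\
\nu>0\ \text{ and }\ \Omega&\le A\nu &&\text{on }Y^+\cap\{0<\rho\le\delta\}.\label{eq:c}
\end{align}
Indeed, \eqref{eq:a} restates \eqref{eq:giroux}. For \eqref{eq:b}, the form $\rho\,d\rho\wedge\Omega=dx\wedge dy\wedge\omega^{n-1}$ is smooth, and it is positive along the symplectic submanifold $H$. For \eqref{eq:c}, the form $\rho\nu$ is smooth on $V^+\times D$ and positive along the contact submanifold $V^+$, while $\rho\Omega$ is bounded.

Let $\chi(t)$ be the product of $2e^{-At}$ with a smooth nonincreasing function which equals $1$ at $t=0$ and vanishes for $t\ge\delta$. Thus $\chi(0)=2$ and $\chi'\le-A\chi\le0$. Extend $\chi(a)$ and $\chi(\rho)$ by zero over $X$, and for a constant $K>0$ define
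\begin{equation}\label{eq:form}
f=\chi(a)+\chi(\rho),\qquad W=\{f\le1\},\qquad \mu=\lambda-Kf\,d\varphi .
\end{equation}
The set $W$ is compact and disjoint from $Y^-\cup H$, and $\mu$ is smooth on it. By \eqref{eq:a} and \eqref{eq:b},
\begin{equation}\label{eq:sign}
-df\wedge\Omega\ge0,\quad\text{with strict inequality where }f>0 .
\end{equation}
So $1$ is a regular value of $f$. It is also a regular value of $f|_{Y^+}=\chi(\rho)$. Hence $W$ is a manifold with corners, with faces $\{f=1\}$ and $W\cap Y^+$.

The form $d\mu$ is symplectic, because \eqref{eq:sign} gives
\[
(d\mu)^n=\omega^n-nK\,df\wedge\Omega>0 .
\]
Let $Z$ be the Liouville field of $\mu$, so that $\iota_Z(d\mu)^n=n\,\mu\wedge(d\mu)^{n-1}$. On the face $\{f=1\}$ we have
\[
df(Z)\,(d\mu)^n=n\,df\wedge\mu\wedge(d\mu)^{n-1}=n\,df\wedge\lambda\wedge\omega^{n-1}-nK\,df\wedge\Omega .
\]
This face is compact and does not depend on $K$. By \eqref{eq:sign}, we can therefore fix $K$ so large that $df(Z)>0$ on it. On the face $W\cap Y^+$ we have
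\[
\mu\wedge(d\mu)^{n-1}=\lambda\wedge\omega^{n-1}+K\bigl(-(n-1)\chi'(\rho)\,\nu-\chi(\rho)\,\Omega\bigr)>0,
\]
since $-\chi'\nu\ge A\chi\nu\ge\chi\Omega$ by \eqref{eq:c}.

Thus $Z$ points outward along both faces, and it continues to do so when the corner is rounded. The corner lies in $\{\rho<\delta\}$, and we round it inside that set. The result is a Liouville domain whose boundary contains $Y^+-\{\rho\le\delta\}$, where $\mu=\lambda$. As $\delta$ may be arbitrarily small, the theorem follows.
\end{proof}

\subsection{Embeddings into overtwisted contact manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
An overtwisted disk is compact. So Theorems~\ref{thm:filling} and~\ref{thm:tight} show that $Y^+-V^+$ contains no overtwisted disk whenever the hypotheses of Theorem~\ref{thm:filling} hold. On the other hand, $Y-j(B)$ contains $D_{\mathrm{ot}}$.

(1) The handles are attached away from $i_0(B)$. The cylinder over $i_0(B)$ therefore makes the handle cobordism into a relative cobordism from $(Y,i(B))$ to $(Y_0,i_0(B))$, over which the page framing extends. Hence $Y-i(B)$ contains no overtwisted disk, and no contactomorphism takes $i(B)$ to $j(B)$. An isotopy of contact submanifolds would produce such a contactomorphism, by Gray stability and contact isotopy extension \cite[Sec.~2.6]{Ge}.

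(2) Suppose that such a cobordism exists. The obstruction to extending the page framing of $i(B)$ over $H$ is a relative Euler class in $H^2(H,H_-;\Z)=0$. Gluing the handle cobordism to the negative end gives a relative cobordism from $(Y,j(B))$ to $(Y_0,i_0(B))$ which satisfies the hypotheses of Theorem~\ref{thm:filling}. This contradicts $D_{\mathrm{ot}}\subset Y-j(B)$.
\end{proof}

\end{document}
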